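# Reputation for Playing Mixed Actions: A Simpler Proof of the Characterization Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract:** Pei (2022) determines when a patient player who privately knows a payoff-relevant state obtains his commitment payoff in every equilibrium, whatever his stage-game payoffs. I give a self-contained proof of all four parts of his theorem. Both payoff guarantees follow from an explicit deviation and one telescoping inequality, and they hold with an error of order $\sqrt{1-\delta}$. Both converses follow by letting the other strategic types bet against the commitment types.

## 1 Introduction

I give a simpler proof of a reputation theorem for games with interdependent values. Think of a supplier who knows whether his product is durable and who wants to be known for delivering on time nine times out of ten. Under private values, he only has to randomize in those proportions (Fudenberg and Levine 1989, 1992). When buyers also care about durability, a delivery record that is typical of this policy may still convince them that the product is fragile.

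Pei (2022) characterizes the priors under which the supplier can overcome this problem. His proof of the guarantee for mixed actions first establishes a learning result, using Doob's upcrossing inequality, a central limit theorem for triangular arrays, and the entropy bound of Gossner (2011). That result controls the action averaged over types, whereas best replies depend on which type plays which action. A geometric induction over sets of beliefs is then needed to finish.

Two observations replace these steps. First, the patient player can weight each action by the distance it would leave between the posterior and a critical hyperplane. The posterior then never reaches the hyperplane, and the law of play is at most a constant multiple of the commitment type's law. Second, square roots of likelihood ratios control the types one at a time. Outside a bounded expected number of periods, each type is either unlikely or plays almost the commitment action. This determines the best reply directly.

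For the pure converse, I use only mixtures of stationary strategies for the other types, and incentives reduce to a counting argument. The mixed converse, which Pei proves in an online appendix, is the longest part. There I let the patient player act freely until his payoff threatens to become too high. By then a type that has been betting on this event is likely enough to enforce a low continuation payoff.

Several ingredients are Pei's: the hyperplane and its supermartingale, the idea of choosing actions selectively, and the payoff function and cyclic path in Section 5.1. Step 1 of Section 5.2 does the work of Proposition A.1 in his online appendix. I have seen only the opening of that appendix, so I do not compare the rest of my construction with his.

The other tools are also borrowed. My deviation is a one-step variant of Doob's $h$-transform. The square-root argument goes back to Kakutani (1948), and Vovk (2009) gives a sequential version. The bets are in the spirit of Kelly (1956), and their link to convex hulls is known in hypothesis testing (Zhang, Ramdas and Wang 2024). I deliver exact payoffs without public randomization as in Sorin (1986) and Fudenberg and Maskin (1991).

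## 2 Model

Player 1 has discount factor $\delta\in(0,1)$ and meets a new myopic player 2 in each period $t=0,1,\dots$. They simultaneously choose $a\in A_1$ and $b\in A_2$, and all past actions are public. Stage-game payoffs $u_i(\theta,a,b)$ depend on a fixed state $\theta\in\Theta$ that only player 1 knows. They extend linearly to distributions over states and actions.

Player 1 is either *strategic type* $\theta$, who maximizes his discounted average payoff in state $\theta$, or *commitment type* $\alpha\in\mathcal A_1^*\subset\Delta(A_1)$, who plays $\alpha$ in every period. Type $\omega$ has prior probability $\mu(\omega)$ and strategy $\sigma_\omega$. The distribution of the state conditional on $\omega$ is $\phi_\omega$. Pei derives these objects from a prior over states and commitment plans, and nothing else about that prior matters here.

**Assumption 1.** The sets $\Theta,\mathcal A_1^*,A_1,A_2$ are finite, each player has at least two actions, and every type has positive probability.

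**Assumption 2.** In each state, player 2 has a unique best reply to each commitment action.

The solution concept is Bayes Nash equilibrium.

## 3 Characterization Theorem

### 3.1 Commitment Payoff & Best Replies

Fix $\theta^*\in\Theta$ and $\alpha^*\in\mathcal A_1^*$, and write $\phi^*=\phi_{\alpha^*}$. Let $b^*$ be the best reply to $\alpha^*$ in state $\theta^*$. The *commitment payoff* is $v^*=u_1(\theta^*,\alpha^*,b^*)$. Let $\underline v(\delta)$ be the infimum of type $\theta^*$'s equilibrium payoffs. Define
$$D_b(\phi,\beta)=u_2(\phi,\beta,b)-u_2(\phi,\beta,b^*),$$
and scale $u_2$ so that $|D_b|\le1$.

The *weight* $\mu_\omega(h)$ of type $\omega$ at history $h$ is $\mu(\omega)$ times the product of the probabilities that $\sigma_\omega$ assigned to player 1's actions along $h$. Posteriors are proportional to weights. At a history with positive probability, player 2 therefore chooses $b$ to maximize its *advantage*
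$$\sum_\omega \mu_\omega(h)\,D_b\big(\phi_\omega,\sigma_\omega(h)\big).\tag{3.1}$$
The advantage of $b^*$ is zero.

### 3.2 Statement of Result

Let $\lambda_\theta=\mu(\theta)/\mu(\alpha^*)$ and $\lambda=(\lambda_\theta)_{\theta\in\Theta}$. Let $\Lambda$ be the set of $y\in\mathbb R_+^\Theta$ such that, for all $0\le y'\le y$, the action $b^*$ uniquely maximizes $u_2(\phi^*,\alpha^*,b)+\sum_\theta y'_\theta u_2(\theta,\alpha^*,b)$. Equivalently, $\Lambda=\{F<0\}$, where
$$F(y)=\max_{b\ne b^*}\Big\{D_b(\phi^*,\alpha^*)+\sum_\theta y_\theta\max\{D_b(\theta,\alpha^*),0\}\Big\}.\tag{3.2}$$
The function $F$ is convex and nondecreasing, so $\Lambda$ is nonempty exactly when $F(0)<0$.

Let $\Theta^b$ be the set of states in which $b^*$ is not the best reply to $\alpha^*$. If $\Lambda\neq\emptyset$ and $\theta\in\Theta^b$, let $\psi_\theta\in(0,\infty)$ be the largest $\psi$ such that $D_b(\phi^*,\alpha^*)+\psi D_b(\theta,\alpha^*)\le0$ for all $b$. Put
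$$\underline\Lambda=\Big\{y\in\mathbb R_+^\Theta:\sum_{\theta\in\Theta^b}y_\theta/\psi_\theta<1\Big\}.$$
Pei sets aside the case $\Lambda=\emptyset$. I include it, with $\underline\Lambda=\emptyset$.

**Theorem 1 (Pei).** *Suppose $\alpha^*$ is pure.*

1. *If $\lambda\in\Lambda$, then $\liminf_{\delta\to1}\underline v(\delta)\ge v^*$ for every $u_1$.*
2. *If $\lambda\notin\operatorname{cl}\Lambda$ and the best reply to $\alpha^*$ under $\phi^*$ is unique, then $\limsup_{\delta\to1}\underline v(\delta)<v^*$ for some $u_1$.*

*Suppose $\alpha^*$ is nontrivially mixed.*

3. *If $\lambda\in\underline\Lambda$, then $\liminf_{\delta\to1}\underline v(\delta)\ge v^*$ for every $u_1$.*
4. *If $\lambda\notin\operatorname{cl}\underline\Lambda$, the best reply to $\alpha^*$ under $\phi^*$ is unique, and $\alpha^*\notin\operatorname{co}(\mathcal A_1^*\setminus\{\alpha^*\})$, then $\limsup_{\delta\to1}\underline v(\delta)<v^*$ for some $u_1$.*

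Section 4 proves statements 1 and 3. Section 5 and Appendix A prove statements 2 and 4. Auxiliary constants are local to each proof.

## 4 Bounding Player 1's Equilibrium Payoff from Below

**Proposition 1.** *Under the hypothesis of statement 1 or 3, there is a constant $C$, independent of $\delta$ and $u_1$, such that*
$$\underline v(\delta)\ge v^*-C\,\|u_1\|_\infty\sqrt{1-\delta}.$$

Fix an equilibrium. Let $P$ be the law of play when player 1 always plays $\alpha^*$ against player 2's equilibrium strategy. On histories with positive $P$-probability, let $\lambda_\omega(h)=\mu_\omega(h)/\mu_{\alpha^*}(h)$ and $\lambda(h)=(\lambda_\theta(h))_{\theta\in\Theta}$. After $a\in\operatorname{supp}\alpha^*$, whatever player 2's current action,
$$\lambda_\omega(h,a)=\lambda_\omega(h)\,\frac{\sigma_\omega(a|h)}{\alpha^*(a)}.\tag{4.1}$$
No constant below depends on the equilibrium, on $\delta$, or on $u_1$.

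**Step 1:** I find $M,\kappa>0$ and a deviation whose law $Q$ satisfies
$$Q\le MP,\qquad F(\lambda(h^t))\le-\kappa\ \text{ for all }t,\ Q\text{-almost surely}.\tag{4.2}$$
If $\alpha^*$ is pure, take $Q=P$. No likelihood ratio can rise, so $F(\lambda(h^t))\le F(\lambda)<0$.

If $\alpha^*$ is mixed, let $\chi(h)=\sum_{\theta\in\Theta^b}\lambda_\theta(h)/\psi_\theta$. Choose $\bar\chi\in(\chi(h^0),1)$ and put $Z(h)=\max\{\bar\chi-\chi(h),0\}$. At a history with $Z(h)>0$, play $a\in\operatorname{supp}\alpha^*$ with probability
$$\frac{\alpha^*(a)Z(h,a)}{\sum_{a'}\alpha^*(a')Z(h,a')}.\tag{4.3}$$
By (4.1), $\sum_a\alpha^*(a)\chi(h,a)\le\chi(h)$, so the denominator is at least $Z(h)$. The rule is thus well defined and keeps $Z$ positive. Multiplying along a history gives
$$Q(h^t)\le P(h^t)\,\frac{Z(h^t)}{Z(h^0)}\le\frac{P(h^t)}{Z(h^0)}.$$
Finally, $D_b(\theta,\alpha^*)\le-D_b(\phi^*,\alpha^*)/\psi_\theta$ for $\theta\in\Theta^b$, and $D_b(\theta,\alpha^*)\le0$ for other $\theta$. Hence $F(\lambda(h))\le(1-\bar\chi)F(0)<0$ whenever $Z(h)>0$.

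**Step 2:** I show that, in most periods, every type is unlikely or plays almost $\alpha^*$. For distributions $\alpha,\beta$, Cauchy–Schwarz gives
$$\|\alpha-\beta\|_1^2\le4\sum_a\Big(\sqrt{\alpha(a)}-\sqrt{\beta(a)}\Big)^2=8\Big(1-\sum_a\sqrt{\alpha(a)\beta(a)}\Big).$$
Together with (4.1), this yields
$$\mathbb E_P\Big[\sqrt{\lambda_\omega(h^{t+1})}\,\Big|\,h^t\Big]\le\sqrt{\lambda_\omega(h^t)}\,\Big(1-\tfrac18\|\sigma_\omega(h^t)-\alpha^*\|_1^2\Big).$$
Taking expectations and telescoping,
$$\mathbb E_P\sum_{t\ge0}\sqrt{\lambda_\omega(h^t)}\,\|\sigma_\omega(h^t)-\alpha^*\|_1^2\le8\sqrt{\lambda_\omega(h^0)}.\tag{4.4}$$
Call period $t$ *irregular* if some type has both $\lambda_\omega(h^t)>\varepsilon$ and $\|\sigma_\omega(h^t)-\alpha^*\|_1>\varepsilon$. By (4.4), the number $N$ of irregular periods satisfies
$$\mathbb E_PN\le T:=8\varepsilon^{-5/2}\sum_\omega\sqrt{\lambda_\omega(h^0)}.$$

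**Step 3:** For small $\varepsilon$, player 2 plays $b^*$ in every regular period in which $F(\lambda(h))\le-\kappa$. To see this, fix $b\ne b^*$ and divide (3.1) by $\mu_{\alpha^*}(h)$. Compare the term of each type $\omega\ne\alpha^*$ with its term in (3.2), taken to be zero for commitment types.

If $\lambda_\omega(h)\le\varepsilon$, the excess is at most $\varepsilon$. Otherwise $\sigma_\omega(h)$ is within $\varepsilon$ of $\alpha^*$, so for small $\varepsilon$ the type is a strategic type $\theta$. If $\theta\notin\Theta^b$, its term is negative by Assumption 2. If $\theta\in\Theta^b$, the excess is at most $\varepsilon\psi_\theta$, since $F(\lambda(h))<0$ forces $\lambda_\theta(h)\le\psi_\theta$. The normalized advantage of $b$ is therefore at most $-\kappa+O(\varepsilon)<0$.

**Step 4:** Let $X=(1-\delta)\sum_t\delta^t\big(u_1(\theta^*,a_t,b^*)-v^*\big)$. Under $P$ the summands are independent with mean zero, so
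$$\mathbb E_P|X|\le(\mathbb E_PX^2)^{1/2}\le\|u_1\|_\infty\sqrt{1-\delta}.$$
By Steps 1 and 3, the deviation earns at least $v^*-|X|-2\|u_1\|_\infty(1-\delta)N$ almost surely. Since $Q\le MP$, its expected payoff is at least
$$v^*-M\|u_1\|_\infty\big(\sqrt{1-\delta}+2T(1-\delta)\big).$$
This proves Proposition 1, and hence statements 1 and 3. ∎

## 5 Constructing Equilibria with Low Payoffs

Set $u_1(\theta,\cdot,\cdot)=0$ for $\theta\ne\theta^*$, so that these types are willing to follow any strategy. By private randomization at the outset, they can be divided and regrouped into *portions*. Each portion has a prior probability, a state distribution on $\Theta\setminus\{\theta^*\}$, and a strategy. Formula (3.1) holds with portions in place of types.

All strategies below depend only on player 1's past actions, and player 2 maximizes (3.1) at every history. I will use the following consequence of summation by parts, valid for bounded sequences:
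$$\sum_{i<t}y_i\le L\ \text{ for all }t\quad\Longrightarrow\quad\sum_{t\ge0}\delta^ty_t\le L.\tag{5.1}$$

### 5.1 Pure Commitment Actions

Write $a^*$ for $\alpha^*$ and fix $a'\neq a^*$. Let $u_1(\theta^*,a,b)=\mathbf 1\{a=a^*,b=b^*\}$, so that $v^*=1$.

**Step 1:** The hypotheses of statement 2 imply $F(\lambda)>0$. Indeed, uniqueness of the best reply under $\phi^*$ gives $F(0)\ne0$. If $F(\lambda)\le0$, then $F(0)<0$, and convexity puts $q\lambda$ in $\Lambda$ for all $q\in[0,1)$, a contradiction.

Let $b$ attain $F(\lambda)$ and let $J=\{\theta:D_b(\theta,a^*)>0\}$. This set excludes $\theta^*$. It is nonempty, since otherwise $F(\lambda)=D_b(\phi^*,a^*)\le0$.

Each type in $J$ plays $a^*$ forever with probability $1-\eta$. Otherwise it plays $\pi=(1-\eta)a^*+\eta\nu$ forever, where $\nu$ is uniform on $A_1$. Strategic types outside $J\cup\{\theta^*\}$ play $a'$ forever. Take $\eta>0$ so small that:

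- commitment type $a^*$ and the portions playing $a^*$ jointly contribute a nonnegative amount to the advantage of $b$;
- $D_b(\theta,\pi)>0$ for all $\theta\in J$;
- $\pi(a^*)>\alpha(a^*)$ for every other commitment action $\alpha$.

**Step 2:** Let $z$ be the weight of the portions playing $\pi$. Let $c$ be the weight of the other commitment types together with the types playing $a'$. There are $r>1$ and an integer $k\ge1$ such that $a^*$ divides $c/z$ by at least $r$, and any other action multiplies it by at most $r^k$.

Give a history a *score* of $+1$ for each $a^*$ and $-k$ for each other action. Then, for some $M\ge0$, the advantage of $b$ is positive whenever the score is at least $M$ and type $\theta^*$ has weight zero.

**Step 3:** Type $\theta^*$ repeats a cycle consisting of one $a'$ followed by $2k$ plays of $a^*$. Along this path his weight is constant and all other weights vanish. After a fixed date, player 2 therefore answers each $a^*$ with $b^*$. His continuation payoff tends to $2k/(2k+1)$ as $\delta\to1$, uniformly along the path.

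Just after a first deviation, his weight is zero and the score is at least $-2k$. Suppose that, within the next $t$ periods, his last payoff of 1 is preceded by $i$ plays of $a^*$. Then $-2k+i-k(t-i)<M$, so his total payoff in these periods is at most
$$i+1\le\frac{k}{k+1}\,t+M+3.$$
By (5.1), deviating yields at most $k/(k+1)+O(1-\delta)$. Since $k/(k+1)<2k/(2k+1)<1$, statement 2 follows. ∎

### 5.2 Mixed Commitment Actions

**Step 1:** I assign an unfavorable state to every opening sequence of actions. Specifically, there are a nonempty set $J\subset\Theta^b$, an integer $N$, a partition $(E_\theta)_{\theta\in J}$ of $A_1^N$, numbers $\rho_\theta\ge0$, and replies $b_\theta$ such that
$$\rho_\theta q_\theta<\lambda_\theta,\qquad D_{b_\theta}(\theta,\alpha^*)>0,\qquad D_{b_\theta}(\phi^*,\alpha^*)+\rho_\theta D_{b_\theta}(\theta,\alpha^*)>0.\tag{5.2}$$
Here $q_\theta>0$ is the probability of $E_\theta$ under independent draws from $\alpha^*$.

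If $\Lambda=\emptyset$, the unique best reply under $\phi^*$ strictly beats $b^*$ under $\phi^*$, and hence in some state $\theta$. Take $J=\{\theta\}$, $N=1$ and $\rho_\theta=0$.

Otherwise, take $J=\Theta^b$ and choose $\rho_\theta>\psi_\theta$ with $\sum_{\theta\in J}\lambda_\theta/\rho_\theta>1$. The definition of $\psi_\theta$ supplies $b_\theta$. Because $\alpha^*$ is mixed, the probabilities of individual sequences vanish uniformly as $N$ grows. So $(q_\theta)$ can be made arbitrarily close to the probability vector proportional to $(\lambda_\theta/\rho_\theta)$, which gives (5.2).

**Step 2:** I choose player 1's payoffs. There is a function $f:A_1\to[-1,1]$ with
$$\alpha^*\cdot f>0>\min f,\qquad\sum_a\alpha(a)e^{f(a)}\le1\quad\text{for all }\alpha\in\mathcal A_1^*\setminus\{\alpha^*\}.\tag{5.3}$$
Indeed, the convex hull condition gives $g$ with $\alpha^*\cdot g>0>\alpha\cdot g$ for every other commitment action $\alpha$, and a small positive multiple of $g$ works. If there is no other commitment action, only the first condition needs to be met. Let $a^+$ maximize $f$ and let $a^-$ minimize it.

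For $\theta\in J$, choose a pure action $a_\theta$ with $D_{b_\theta}(\theta,a_\theta)>0$. Fix $\theta_0\in J$ and call $s=a_{\theta_0}$ the *safe action*. For a small $\varepsilon>0$, independent of $\delta$, let
$$u_1(\theta^*,a,b)=\begin{cases}2+f(a)&\text{if }b=b^*,\\ 0&\text{if }b\ne b^*\text{ and }a=s,\\ -3/\varepsilon&\text{otherwise.}\end{cases}\tag{5.4}$$
Then $v^*=2+\alpha^*\cdot f>2$.

**Step 3:** I specify the other types' play up to a stopping time. For each $\theta\in J$ there are two portions.

- The first has state $\theta$ and probability $\rho_\theta q_\theta\mu(\alpha^*)$. It plays $\alpha^*$ forever, conditioned on its first $N$ actions lying in $E_\theta$. After such an opening, its weight is $\rho_\theta$ times that of commitment type $\alpha^*$. Call the two together the *pool*.
- The second, the *bettor*, has a small positive probability. It opens with a uniformly drawn element of $E_\theta$. It then draws $\alpha$ uniformly from $\mathcal A_1^*$ and repeatedly plays a mixed action $\tilde\alpha$. If $\alpha=\alpha^*$, then $\tilde\alpha=\alpha^*$. Otherwise $\tilde\alpha(a)\ge\alpha(a)e^{f(a)}$ for all $a$, as (5.3) permits.

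By (5.2), these portions fit within the prior. All remaining probability of strategic types other than $\theta^*$ plays $a^-$ forever.

Let $\ell=\lceil\varepsilon/(1-\delta)\rceil$ and $n=B\ell$, for a constant $B>0$ to be chosen. Take $\delta$ large enough that $n>N$. A *stopping history* is one at which $\sum_tf(a_t)$ is at least $n$ for the first time.

A stopping history contains an action with $f>0$. This eliminates the pure commitment types and the portions playing $a^-$. Besides $\theta^*$, only one pool, one bettor, and the other mixed commitment types can remain. Let $p$ be the weight of the pool and $c$ that of those commitment types. Multiplying the bettor's probabilities along the history shows that
$$p+e^nc\le C\cdot(\text{weight of the bettor}),\tag{5.5}$$
where $C$ does not depend on $\varepsilon$, $\delta$, or the history.

Appendix A constructs play after stopping:

**Proposition 2.** *The constant $B$ and the bettors' state distributions can be chosen so that the following holds for every sufficiently small $\varepsilon$ and all $\delta$ close enough to 1. For each stopping history $h$ there is a continuous function $w_h:[0,1]\to[0,2]$ such that, if type $\theta^*$ has weight $x$ at $h$, the continuation game has an equilibrium that gives him $w_h(x)$. His strategy in it is optimal even when $x=0$.*

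**Step 4:** I complete the equilibrium with the fixed point theorem of Fan (1952) and Glicksberg (1952). It states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

Let $(\sigma,\tau)$ list the mixed actions of type $\theta^*$ and player 2 at all histories before stopping. These lists form a compact convex set in the product topology. Let $V$ be type $\theta^*$'s optimal value against $\tau$ when each stopping history $h$ pays $w_h(x)$, with $x$ computed from $\sigma$. By discounting and continuity of $w_h$, the value at each history is continuous in $(\sigma,\tau)$.

At each history $h$ before stopping, allow player 2 all mixtures of maximizers of (3.1), and allow type $\theta^*$ all mixtures of maximizers of
$$(1-\delta)u_1(\theta^*,a,\tau(h))+\delta V(h,a).$$
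This correspondence has a closed graph and nonempty convex values. A fixed point, followed by the continuations in Proposition 2, is an equilibrium.

Before stopping, the stage payoff is at most $2+f(a_t)$ and the partial sums of $f$ are at most $n+1$. After stopping, the continuation payoff is at most 2. By (5.1), the equilibrium payoff is at most
$$2+(1-\delta)(n+1)\longrightarrow2+B\varepsilon\qquad(\delta\to1).$$
Choosing $\varepsilon<(\alpha^*\cdot f)/B$ proves statement 4. ∎

## 6 Concluding Remarks

**Rate of Convergence:** The term of order $\sqrt{1-\delta}$ in Proposition 1 comes only from sampling noise in player 1's actions. When $\alpha^*$ is pure, $X=0$ and the error is of order $1-\delta$.

**The Convex Hull Condition:** This hypothesis enters only through (5.3). The same function $f$ serves as player 1's reward and as a bet against every other commitment type. He therefore cannot collect a high payoff without making the bettor much more likely than those types.

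## Appendix A: Proof of Proposition 2

Type $\theta^*$ will play $s$ until his weight dominates, and will then receive a payoff in a fixed positive interval. Any deviation will leave him a continuation payoff of at most zero. All requirements that $\delta$ be large are uniform in $h$ and $x$.

### A.1 Step 1: Constants

By (5.2) and the choice of $a_\theta$, there is $\eta\in(0,1)$ such that, for all $\theta\in J$:

- every nontrivially mixed commitment action has all its probabilities below $1-\eta$;
- the pool for $\theta$ gives $b_\theta$ an advantage of at least $\eta$ per unit of weight;
- $D_{b_\theta}(G,\beta)\ge\eta$ whenever $G(\theta)\ge1-\eta$ and either $\beta\ge(1-\eta)\alpha^*$ or $\beta(a_\theta)\ge1-\eta$.

For $\nu\in\Delta(A_1)$ with full support, write $\beta_a=(1-\eta)a+\eta\nu$. Choose $\nu$, and distributions $G_\theta\in\Delta(\Theta\setminus\{\theta^*\})$ with $G_\theta(\theta)\ge1-\eta$, such that for all $b$ and all $\theta\in J$,
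$$D_b(G_\theta,\beta_{a^+})=0\quad\Longrightarrow\quad D_b(\theta',\cdot)\equiv0\ \text{ for all }\theta'\ne\theta^*.\tag{A.1}$$
This only requires avoiding the zeros of finitely many nonzero polynomials.

Put $\pi=(1-\eta)\alpha^*+\eta\beta_s$. There is $r>1$ such that, for all $a$ and all nontrivially mixed commitment actions $\alpha$,
$$\pi(s)\ge r\alpha^*(s),\qquad r\alpha(a)\le\beta_a(a)\le1/r.\tag{A.2}$$
Choose an integer $k\ge1$ such that all positive probabilities in $\alpha^*$, $\pi$ and the $\beta_a$ are at least $r^{-k}$. Set $m=4k\ell$ and $B=8k^2\ln r$, so that $e^n=r^{2km}$.

If $a_\theta=s$, the bettor for $\theta$ has state distribution $G_\theta$ and is called the *guard*. Otherwise it consists of a guard with distribution $G_{\theta_0}$ and an *escort* with distribution $G_\theta$, the escort being $3/\eta$ times as likely. The escort is needed because such a guard and the pool may favor different replies, leaving $b^*$ as a compromise.

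### A.2 Step 2: Punishment

Fix a stopping history $h$ that opens in $E_\theta$, and restart the clock there. The other types' *default strategies* are as follows.

- The pool continues to play $\alpha^*$.
- The guard and escort play $\pi$ in periods $0,\dots,m-1$.
- From period $m$ on, the guard plays $\beta_s$, and the escort plays $\beta_{a_\theta}$ conditioned on $A_1\setminus\{s\}$.

From period $m$ on, action $s$ eliminates the escort, and any other action weakly raises its weight relative to the guard's.

Let $z$ be the guard's weight, $Y$ the total weight of all types other than $\theta^*$, and $j$ the number of actions other than $s$ since $h$. Enlarge $C$ so that (5.5) holds with $z$ on the right. By (A.2), in period $t$,
$$\frac cz\le Cr^{-km}\quad(t\le m),\qquad\frac{p+c}z\le2Cr^{-m+2kj}\quad(t\ge m).\tag{A.3}$$
Indeed, no action multiplies $c/z$ or $p/z$ by more than $r^k$. Action $s$ always divides $p/z$ by at least $r$, and from period $m$ on it does the same to $c/z$. For $j\le\ell$, both bounds vanish as $\delta\to1$.

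While the escort is present, it and the guard together give $b_\theta$ an advantage of at least $\eta/2$ per unit of weight. Before period $m$, the pool and an unescorted guard each give $b_\theta$ at least $\eta$ per unit, and $c$ is negligible. From period $m$ on, an unescorted guard gives $b_\theta$ or $b_{\theta_0}$ at least $\eta$ per unit, and $p+c$ is negligible.

Thus, for large $\delta$ and $j\le\ell$, the types other than $\theta^*$ give some reply an advantage of at least $\eta Y/3$. It follows that
$$b^*\text{ is not a best reply if }j\le\ell\text{ and type }\theta^*\text{ has weight at most }\eta Y/4.\tag{A.4}$$

Now suppose that $\theta^*$ has weight zero and $j\le1$. Then *his continuation payoff is at most zero*. By (A.4), up to and including his $\ell$th further action other than $s$, he earns $0$ from $s$ and $-3/\varepsilon$ from anything else. If that action never comes, we are done. If it comes $t$ periods from now, he has lost at least $(1-\delta)\delta^t\,3\ell/\varepsilon\ge3\delta^t$, and he can gain at most $3\delta^{t+1}$ afterward.

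### A.3 Step 3: Rewards

Suppose that period $m$ has passed, no escort remains, and the weight $x'$ of type $\theta^*$ satisfies
$$z/x'\le(4/\eta)r^{-m},\qquad(p+c)/z\le2Cr^{-m}.\tag{A.5}$$
I show how to give him any payoff in an interval $I\subset(0,2]$ that does not depend on $\varepsilon$ or $\delta$.

Play proceeds in *blocks*. A block is either one pure action, or $k$ plays of $s$ followed by one play of $\alpha^*$. The guard plays $\beta_a$ when $\theta^*$ is to play the pure action $a$, and plays $\beta_s$ when he is to mix. After a deviation it returns to its default. Player 2 plays $b^*$ whenever it is a best reply.

A pure period divides both ratios in (A.5) by at least $r$, and a mixed period multiplies them by at most $r^k$. So (A.5) persists. After a deviation, the second bound in (A.3) holds with $j$ reset to 1. Step 2 then bounds the continuation payoff by zero.

Both ratios in (A.5) vanish as $\delta\to1$. Hence $b^*$ is played in every mixed period. When $\theta^*$ is to play the pure action $a$, the advantage of $b$ has the sign of the first nonzero entry, if any, of
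$$\big(D_b(\theta^*,a),\ D_b(G,\beta_a)\big),\tag{A.6}$$
where $G$ is the guard's state distribution. There are two cases.

*Case 1: this sign is positive for some $a$ and $b$.* Let the *low block* be that action $a$, which pays at most zero. Let the *high block* be $k$ plays of $s$ followed by $\alpha^*$. Its discounted average payoff is at least $\delta^k/(k+1)$ for every realization. Take $I=\big[\tfrac1{4(k+1)},\tfrac1{2(k+1)}\big]$.

*Case 2: this sign is never positive.* Then $D_b(\theta^*,\cdot)\le0$ for all $b$. Moreover, $b^*$ is a best reply when $\theta^*$ is to play $a^+$. For if both entries of (A.6) vanish, (A.1) shows that $b$ does not beat $b^*$ in any state. Let the high block be $a^+$, let the low block be $a^-$, and take $I=[2+f(a^-),2]$.

In both cases, for large $\delta$, the low block averages at most $\min I$ and the high block at least $\max I$. Let $w^*$ be the midpoint of $I$. Given a promised payoff $w\in I$, use the high block if $w\ge w^*$ and the low block otherwise. If the block lasts $d$ periods and has realized discounted average payoff $\bar u$, define the next promise $w'$ by
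$$w=(1-\delta^d)\bar u+\delta^dw'.$$
The promise moves weakly down after a high block and weakly up after a low block, each time by $O(1-\delta)$. It therefore stays in $I$. By telescoping, every action sequence consistent with this strategy pays exactly $w$.

Conforming is worth at least $\delta^{k+1}\min I$ at every date, whereas deviating is worth at most $3(1-\delta)$. So the strategy is optimal for large $\delta$.

### A.4 Step 4: Continuity in Player 1's Weight

If $x=0$, let $\theta^*$ play $s$ forever against the default strategies. By Step 2, this is optimal and pays $w_h(0)=0$.

Let $x>0$, and let $Y_t$ be the value of $Y$ after $t$ plays of $s$ under the default strategies. By (A.2), $0<Y_{t+1}\le Y_t/r$. Define
$$t(x)=\min\{t:x>\eta Y_t/4\}.$$
This is a step function with unit jumps, and it tends to infinity as $x\to0$. Choose a continuous function $\tilde t$ on $(0,1]$ with $|\tilde t(x)-t(x)|\le1$, and set
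$$w_h(x)=\delta^{\tilde t(x)}w^*.$$
Then $w_h$ is continuous on $[0,1]$ and takes values in $[0,2]$.

To deliver this payoff, let $\theta^*$ play $s$ for $t(x)+m+1$ periods against the default strategies. The first $t(x)$ periods pay zero by (A.4). The next $m+1$ have some discounted average payoff $\bar u\in[0,3]$. By then no escort remains and (A.5) holds. Start Step 3 with the promise $w$ that solves
$$\delta^{\tilde t(x)-t(x)}w^*=(1-\delta^{m+1})\bar u+\delta^{m+1}w.$$
Since $\delta^{m+1}\to e^{-4k\varepsilon}$, this $w$ lies in $I$ when $\varepsilon$ is small and $\delta$ is close to 1. The total payoff is $w_h(x)$.

It remains to check deviations before the blocks begin, after which the default strategies stay in force. Before period $t(x)$, a deviation yields a negative payoff by Step 2, while conforming yields a nonnegative one. In the next $m+1$ periods, a deviation yields at most $3(1-\delta)$, while conforming yields at least $\delta^{m+1}\min I$. So conforming is optimal for large $\delta$. ∎
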